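# A finite-time law for chaos detection with second derivatives of Lagrangian descriptors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The indicator $\|\Delta\mathrm{LD}\|$ is formed from the second derivatives of the arc length of an orbit. Căliman, Daquin and Libert computed it with differential algebra and observed more than 98% agreement with tangent map indicators on two standard maps. We prove a law linking the two kinds of indicator. It holds in every dimension, for every kicked symplectic map whose potential is a trigonometric polynomial with modes spanning all directions. Outside a set of initial conditions of volume $\mathcal O(N^{-2})$, the logarithm of the largest value of $\|\Delta\mathrm{LD}\|$ up to time $N$ equals twice the fast Lyapunov indicator, with an error $\mathcal O(\sqrt{N\log N})$. In the direction of missed chaos, the error is only $\mathcal O(\log N)$. No hyperbolicity, ergodicity or genericity is assumed. It follows that the indicator measures twice the maximal Lyapunov exponent almost everywhere and that, with suitable thresholds, its probability of correct classification tends to one.

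## 1. Introduction

Deciding from a finite piece of orbit whether a motion is ordered or chaotic is a routine task in Hamiltonian dynamics. The reference tools follow the tangent map. Examples are the maximal Lyapunov exponent and the fast Lyapunov indicator (FLI) of Froeschlé et al. (1997).

Lagrangian descriptors (LDs), adapted to mappings by Lopesino et al. (2015), start instead from the length of the orbit. For a map $M$ of $\mathbb R^d$ and $z_n=M^n(z)$, set
$$
\ell_n=|z_{n+1}-z_n|,\qquad \mathrm{LD}_N=\sum_{n=0}^{N-1}\ell_n,\qquad \Delta_N=\sum_{i=1}^d\big|\partial_i^2\,\mathrm{LD}_N\big|. \tag{1}
$$
The norm is Euclidean and the derivatives are taken with respect to $z$. The quantity $\Delta_N$ is the indicator $\|\Delta\mathrm{LD}\|$ of Daquin et al. (2022).

The evidence for this indicator is numerical. Finite difference versions agree with tangent map methods on about 90% of orbits or more (Hillebrand et al., 2022; Zimper et al., 2023). Căliman et al. (2024) removed the discretisation error with differential algebra (DA). They obtained more than 98% agreement and concluded that the indicator is statistically as sensitive as tangent map methods.

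The analytical results we know concern other quantities. Jiménez-López and García-Garrido (2025) give heuristic upper bounds for the difference between the LDs of neighbouring orbits. The same authors (2026) prove convergence rates for the time-averaged arc length, assuming integrable correlations in the chaotic case. We know of no earlier proof that $\Delta_N$ must become large on typical chaotic orbits of the standard map.

There are two obstacles to such a proof.

First, the terms of $\partial_i^2\mathrm{LD}_N$ can cancel. If $M_0$ is analytic and volume preserving, with displacement less than $r/2$, then
$$
(z,w)\mapsto\Big(M_0(z),\;w+\sqrt{r^2-|M_0(z)-z|^2}\Big)
$$
is also analytic and volume preserving. It has $\Delta_N\equiv0$, however chaotic $M_0$ is. A lower bound must therefore use the structure of the map.

Second, when an iterated curve folds, its second derivative can far exceed the square of its first derivative. Ergodic theorems give no control of this effect at a prescribed time.

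We overcome both obstacles for a class of maps containing the two models of Căliman et al. (2024). Outside a set of volume $\mathcal O(N^{-2})$, our main result gives
$$
-C\log N\;\le\;\log\max_{n\le N}\Delta_n-2\,\mathrm{FLI}_N\;\le\;C\sqrt{N\log N}.
$$
The running maximum is the quantity tested by the stopping rule of their DA algorithm. The estimate makes no distinction between regular, sticky and strongly chaotic orbits.

The paper is organised in the following way.

- Section 2 fixes the setting and develops two tools: an algebraic argument that rules out cancellation, and a covering argument that controls folds.
- Section 3 proves the finite-time law, the growth rate and the consequences for thresholds.
- Section 4 applies the results to the standard map and to coupled standard maps.

Section 5 lists our conclusions and their limits. Appendix A states two classical theorems used in the proofs.

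## 2. Analytical methods

### 2.1. Maps, indicators and classification

Let $d=2g$ and $z=(x,y)\in\mathbb R^g\times\mathbb R^g$. We consider the lifted kicked map
$$
M:\qquad y'=y+f(x),\qquad x'=x+y',\qquad f=-\nabla V, \tag{2}
$$
with a real potential
$$
V(x)=\sum_{\nu\in\mathcal N}\hat V_\nu\,\mathrm e^{2\pi\mathrm i\,\nu\cdot x}.
$$
Here $\mathcal N=-\mathcal N$ is a finite subset of $\mathbb Z^g\setminus\{0\}$ and every $\hat V_\nu$ is nonzero. Our only hypothesis, assumed throughout, is
$$
\mathcal N\ \text{spans}\ \mathbb R^g. \tag{H}
$$

The map $M$ is symplectic. It induces volume preserving diffeomorphisms of $\mathbb T^g\times\mathbb R^g$ and of $\mathbb T^d$. It is entire, and we fix $B\ge2$ bounding $\|DM\|$ and $\|D^2M\|$ on the strip $|\operatorname{Im}z|\le1$. The squared step length is
$$
q_n=\ell_n^2=y_n\cdot y_n+2\,y_n\cdot f(x_n)+2\,f(x_n)\cdot f(x_n). \tag{3}
$$
It vanishes only on $M^{-n}\{y=0,\ f(x)=0\}$, a closed analytic set of codimension at least two. Thus all the $\Delta_N$ are defined almost everywhere.

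Initial conditions are drawn from $U=[0,1]^d$ with Lebesgue measure $\mathbb P$. Logarithms are natural. The letters $C,c$ denote positive constants that may change from line to line and never depend on the time or the initial condition. We put
$$
\Delta_N^*=\max_{n\le N}\Delta_n,\qquad G_N=\max_{0\le n\le N}\|DM^n\|,\qquad \mathrm{FLI}_N=\log G_N .
$$
The maximal Lyapunov exponent $\lambda=\lim n^{-1}\log\|DM^n\|\ge0$ exists almost everywhere (Furstenberg and Kesten, 1960). Wherever it exists, $\mathrm{FLI}_N/N\to\lambda$.

The procedure of Căliman et al. (2024, Table 1) uses a cut-off $T$ and a threshold $\alpha\le T$. It iterates until time $N$, or until $\log\Delta_n>T$. The orbit is labelled chaotic if the last value of $\log\Delta_n$ exceeds $\alpha$. Hence
$$
\log\Delta_N^*>T\ \Rightarrow\ \text{label “chaotic”},\qquad
\log\Delta_N^*\le\alpha\ \Rightarrow\ \text{label “regular”}. \tag{4}
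$$

### 2.2. Algebraic independence for the lower bound

We look for a linear combination of a few LD increments whose gradient vanishes and whose Hessian is positive definite. Using successive values of one observable goes back to nonlinear observability and delay embeddings (Hermann and Krener, 1977; Takens, 1981). Linear algebra on second-order jets is familiar from the theory of free maps (Gromov, 1986). Here the map and the observable are both prescribed, so genericity arguments are unavailable. We use the transcendence theorem of Ax (1971) instead.

Set $p=d(d+3)/2$ and $m=p+2$. A *pattern* is a list of integers $0=n_0<n_1<\dots<n_m$. Fix a pattern, on which the constants of this subsection may depend, and put
$$
u_a=\mathrm{LD}_{n_a}-\mathrm{LD}_{n_{a-1}},\qquad 1\le a\le m.
$$
Let $E_n=(\mathrm e^{2\pi\mathrm i x_{n,1}},\dots,\mathrm e^{2\pi\mathrm i x_{n,g}})$ and $E_n^\nu=\mathrm e^{2\pi\mathrm i\nu\cdot x_n}$, viewed as functions of $z$.

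Let $\mathcal R$ be the $\mathbb C$-algebra generated by the components of $y$, the components of all the $E_n$, and the inverses of the latter. By induction from (2), it is stable under differentiation and contains $y_n$, $q_n$ and the partial derivatives of $x_n$. Each of its elements is a polynomial in $y$ with entire $\mathbb Z^d$-periodic coefficients.

The set $\Omega=\{\ell_j>0\text{ for all }j<n_m\}$ is open. It is connected because its complement is analytic of codimension at least two. Let $\mathcal M$ be the fraction field of the ring of complex-valued real-analytic functions on $\Omega$. Define
$$
F_n=\mathbb C(x_0,y_0,E_0,\dots,E_{n-1}),
$$
and let $K_n$ be the field of elements of $\mathcal M$ that are algebraic over $F_n$. Both fields are stable under differentiation. The components of $x_n$ and $y_n$ lie in $F_n$. By (3), $\ell_j\in K_n$ for $j<n\le n_m$.

**Lemma 1.** *The components of $E_n$ are algebraically independent over $K_n$.*

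*Proof.* We show by induction on $n\ge1$ that:

(i) the components of $x_0,\dots,x_n$ are $\mathbb Q$-linearly independent modulo constants;

(ii) the components of $x_0,y_0,E_0,\dots,E_n$ are algebraically independent over $\mathbb C$.

The pair $(x_0,x_1)$ is a coordinate system. So (i) holds for $n=1$, and the Jacobian of $(x_0,\dots,x_n)$ has rank $2g$.

If (i) holds, Ax's theorem (Appendix A) shows that $\mathbb C(x_0,\dots,x_n,E_0,\dots,E_n)$ has transcendence degree at least $(n+3)g$. This field is generated by the $(n+3)g$ functions in (ii). Hence (ii) holds.

Now suppose that $\sum_{j\le n+1}r_j\cdot x_j$ is constant, with $r_j\in\mathbb Q^g$. Since $x_{n+1}=x_n+y_n+f(x_n)$, we get
$$
r_{n+1}\cdot f(x_n)=-2\pi\mathrm i\sum_{\nu\in\mathcal N}(r_{n+1}\cdot\nu)\,\hat V_\nu E_n^\nu\in F_n .
$$
By (ii), $r_{n+1}\cdot\nu=0$ for all $\nu\in\mathcal N$, so $r_{n+1}=0$ by (H). The other $r_j$ vanish by (i). This completes the induction.

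Statement (ii) for $n=1$ contains the case $n=0$. Finally, algebraic independence over $F_n$ persists over the algebraic extension $K_n$. ∎

Consider operators $P=\sum_i\eta_i\partial_i+\sum_{i,j}S_{ij}\partial_i\partial_j$ with $S$ symmetric, and write $S[u]=\sum_{i,j}S_{ij}\,\partial_iu\,\partial_ju$. Let $\mathcal V$ be the set of vertices of the convex hull of $\mathcal N$. It is symmetric and spans $\mathbb R^g$.

**Lemma 2.** *Let $n<n_m$. If $P$ has coefficients in $K_n$ and $P\ell_n\in K_n$, then $S[\nu\cdot x_n]=0$ for every $\nu\in\mathcal V$.*

*Proof.* The chain rule gives
$$
W:=2q_nPq_n-S[q_n]=4\ell_n^3\,P\ell_n,\qquad\text{so}\qquad W^2=16\,q_n^3\,(P\ell_n)^2. \tag{5}
$$
By Lemma 1, the last equality is an identity between Laurent polynomials in $E_n$ over $K_n$.

Choose a linear form $\omega$ on $\mathbb R^g$ whose unique maximiser on $\mathcal N$ is $\nu$. By symmetry, $\omega(\nu)>0$. Give the monomial $E_n^{\nu'}$ the weight $\omega(\nu')$, and set $\phi=2\pi\mathrm i\,\nu\cdot x_n$. By (3), the unique term of highest weight in $q_n$ is $\kappa\,\mathrm e^{2\phi}$, where $\kappa=-8\pi^2|\nu|^2\hat V_\nu^2$ is a nonzero constant.

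Differentiation preserves each line $K_nE_n^{\nu'}$. Hence $W$ has weight at most $4\omega(\nu)$, and its part of that weight is
$$
\kappa^2\big(2\mathrm e^{2\phi}P\mathrm e^{2\phi}-S[\mathrm e^{2\phi}]\big)=4\kappa^2\big(P\phi+S[\phi]\big)\mathrm e^{4\phi}.
$$
By (5), $W^2$ has weight at most $6\omega(\nu)<8\omega(\nu)$. Therefore $P\phi+S[\phi]=0$.

The vertex $-\nu$ gives $-P\phi+S[\phi]=0$ in the same way. Adding the two equations proves the lemma. ∎

**Proposition 3.** *For each pattern there are a nonzero $R\in\mathcal R$ and a constant $C$ such that, for almost every $z\in U$ and every $n\ge0$,*
$$
|R(z_n)|\;\|DM^n(z)\|^2\le C(1+n)^C\max_{0\le a\le m}\Delta_{n+n_a}(z). \tag{6}
$$

*Proof. Step 1: a nonnegative form in the span of the jets.* The jet $j^2u=(\nabla u,D^2u)$ belongs to a space of dimension $p$ over $\mathcal M$. The linear forms on this space are the maps $j^2u\mapsto Pu$. Since $m=p+2$, at least two of the vectors $j^2u_a$ lie in the span of their predecessors.

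Take such an index $a$ and put $r=n_a-1$. The functions $u_1,\dots,u_{a-1}$ and $u_a-\ell_r$ belong to $K_r$. Let $P$ have coefficients in $K_r$ and annihilate $u_1,\dots,u_{a-1}$. Then $Pu_a=0$, so
$$
P\ell_r=-P(u_a-\ell_r)\in K_r.
$$
By Lemma 2, the linear form $P$ vanishes on $\big(0,\nabla(\nu\cdot x_r)^{\otimes2}\big)$ for each $\nu\in\mathcal V$. These vectors have entries in $K_r$. By duality over $K_r$, they lie in the span of $j^2u_1,\dots,j^2u_{a-1}$.

The two indices give two times $r<r'$. Consequently $(0,Q)$ lies in the $\mathcal M$-span of the $j^2u_a$, where
$$
Q=\sum_{\nu\in\mathcal V}\Big(\nabla(\nu\cdot x_r)^{\otimes2}+\nabla(\nu\cdot x_{r'})^{\otimes2}\Big).
$$

*Step 2: clearing denominators.* All these vectors have entries in the fraction field of $\mathcal R'=\mathcal R[\ell_0,\dots,\ell_{n_m-1}]$. Hence
$$
R_1\,(0,Q)=\sum_{a=1}^m b_a\,j^2u_a\quad\text{on }\Omega, \tag{7}
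$$
with $R_1,b_a\in\mathcal R'$ and $R_1\ne0$.

The domain $\mathcal R'$ is integral over $\mathcal R$. The constant term of a monic equation of least degree for $R_1$ is a nonzero multiple of $R_1$ lying in $\mathcal R$. After multiplying (7) by an element of $\mathcal R'$, we may therefore assume that $R_1\in\mathcal R$. Every element of $\mathcal R'$ is bounded on $\Omega$ by $C(1+|y|)^C$.

*Step 3: positivity.* Let $\Phi$ be the Jacobian matrix of $(x_r,x_{r'})$ and let $R_2=\det\Phi\in\mathcal R$. The matrix $\Phi$ is bounded on $\mathbb R^d$, and $\mathcal V$ spans $\mathbb R^g$. Thus, for real $\xi$,
$$
Q(\xi,\xi)\ge c\,|\Phi\xi|^2\ge c\,|R_2|^2|\xi|^2. \tag{8}
$$

To see that $R_2\not\equiv0$, let $x_*$ be a maximum point of $V$. Then $(x_*,0)$ is a fixed point and $H=-D^2V(x_*)$ is positive semidefinite. The position components of a tangent orbit at this point satisfy $\xi_{j+1}-2\xi_j+\xi_{j-1}=H\xi_j$. If $\xi_r=\xi_{r'}=0$, summation by parts gives
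$$
\sum_{r\le j<r'}|\xi_{j+1}-\xi_j|^2+\sum_{r<j<r'}\xi_j\cdot H\xi_j=0 .
$$
So $\xi_r=\xi_{r+1}=0$, and the tangent orbit is zero. Hence $R_2(x_*,0)\neq0$.

*Step 4: evaluation along a curve.* Suppose that no $\ell_j$ vanishes at $z$. Let $\gamma(t)=M^n(z+te_i)$, where $e_i$ is a coordinate vector. At the point $z_n\in\Omega$, apply to (7) the linear form with $\eta=\gamma''(0)$ and $S=\gamma'(0)^{\otimes2}$. This gives
$$
R_1(z_n)\,Q_{z_n}\big(DM^ne_i,DM^ne_i\big)=\sum_a b_a(z_n)\,\partial_i^2\big(\mathrm{LD}_{n+n_a}-\mathrm{LD}_{n+n_{a-1}}\big)(z).
$$
Now use (8) and $|y_n|\le C(1+n)$, and sum over $i$. We obtain (6) with $R=R_1R_2^2$. ∎

It remains to show that $R(z_n)$ is rarely small.

**Lemma 4.** *For every nonzero $R\in\mathcal R$ there are $C,c>0$ such that*
$$
\mathbb P\big(|R(z_n)|<\delta\big)\le C(1+n)^C\delta^c\qquad(n\ge0,\ \delta>0).
$$

*Proof.* For $\tau\in\mathbb Z^g$ write $R^\tau(x,y)=R(x,y+\tau)$. The map $M^n$ preserves volume on $\mathbb T^g\times\mathbb R^g$ and sends $U$ into $\{|y|\le C(1+n)\}$. The probability is therefore at most
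$$
\sum_{|\tau|\le C(1+n)}\mathbb P(|R^\tau|<\delta).
$$

Write $R$ as a polynomial in $y$, of degree at most $r$, with periodic coefficients. Let $X$ be the finite-dimensional space spanned by the products of these coefficients with the monomials in $y$ of degree at most $r$. Give $X$ the supremum norm on $U$. Translation by $\tau$ preserves $X$ and has norm at most $C(1+|\tau|)^r$. Translating back gives $\|R^\tau\|\ge c(1+|\tau|)^{-r}$.

It now suffices to prove that $\mathbb P(|w|<\delta)\le C\delta^c$ uniformly over $w\in X$ with $\|w\|=1$. These functions are uniformly bounded on any fixed complex ball. Choose $z_*\in U$ with $|w(z_*)|=1$. For each real unit vector $\theta$, Cartan's estimate (Appendix A) shows that
$$
\{t\in[0,\sqrt d\,]:|w(z_*+t\theta)|<\delta\}
$$
has length at most $C\delta^c$, with uniform constants. Integration in polar coordinates about $z_*$ finishes the proof. ∎

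### 2.3. Coverings for the upper bound

The argument below adapts the subdivision scheme of Yomdin (1987, 1991). See Burguet et al. (2015) for quantitative versions, and Burguet (2020) for its use with the tangent dynamics. We prove everything that we need.

For a compact real interval $J$, let $D_J$ be the open complex disc with the same centre and with radius $|J|$. Dyadic subintervals of $J$ are those obtained by repeated halving. They satisfy $D_{J'}\subset D_J$.

**Lemma 5.** *Let $h$ be a holomorphic map from $D_J$ to a finite-dimensional complex normed space, with $\|h\|\le\mathrm e^\Lambda$ and $\Lambda\ge1$. Then $Z=\{t\in J:\|h(t)\|\le1\}$ is covered by at most $C\Lambda^3$ dyadic subintervals $J'$ such that $\|h\|\le3$ on $D_{J'}$. The constant $C$ is absolute.*

*Proof.* We may take $J=[-\frac12,\frac12]$. The function $\psi=\log^+\|h\|$ is continuous and subharmonic on the unit disc, with $0\le\psi\le\Lambda$. Let $\mu$ be its Riesz measure, and let $\bar\psi(t,r)$ be its mean on the circle of centre $t$ and radius $r$. Jensen's formula reads
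$$
\bar\psi(t,r)-\psi(t)=\int_0^r\mu\big(D(t,s)\big)\,\frac{ds}{s}.
$$
Taking $t=0$ and $r\to1$ gives $\mu(D(0,\frac34))\le4\Lambda$.

Cauchy's inequality gives $\|h'\|\le4\mathrm e^\Lambda$ on $D(0,\frac34)$. Put $\rho=\mathrm e^{-\Lambda}/24$. Within distance $\rho$ of $Z$ we then have $\|h\|\le\frac76$, and so $\psi\le\frac16$.

Call a dyadic interval $J'$ *bad* if it meets $Z$ and $\sup_{D_{J'}}\|h\|>3$. Let $J'$ be bad, of length $\delta\le\frac1{16}$, and choose $t\in J'\cap Z$. Since $D_{J'}\subset D(t,3\delta/2)$, we must have $3\delta/2>\rho$. The Poisson inequality gives
$$
1<\sup_{D(t,3\delta/2)}\psi\le3\,\bar\psi(t,3\delta).
$$
Therefore
$$
\tfrac16<\bar\psi(t,3\delta)-\bar\psi(t,\rho)\le\mu\big(D(t,3\delta)\big)\log\frac1\rho\le5\Lambda\,\mu\big(D(t,3\delta)\big).
$$

For a fixed $\delta$, the discs $D(t,3\delta)$ attached to the bad intervals lie in $D(0,\frac34)$ and overlap at most eight times. So there are $\mathcal O(\Lambda^2)$ bad intervals of each length. Because $3\delta/2>\rho$, only $\mathcal O(\Lambda)$ lengths occur. There are also just 15 dyadic intervals longer than $\frac1{16}$. In total there are $\mathcal O(\Lambda^3)$ bad intervals.

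Each point of $Z$ lies in an interval that is not bad and is either $J$ or a half of a bad interval. These intervals form the required cover. ∎

**Proposition 6.** *Let $z\in\mathbb R^d$, let $e$ be a real unit vector, and let $\gamma_n(t)=M^n(z+te)$. For every $N\ge2$,*
$$
\int_0^1\frac{\max_{n\le N}|\gamma_n''(t)|}{\max_{n\le N}|\gamma_n'(t)|^2}\,dt\le\exp\big(C\sqrt{N\log N}\big),
$$
*where $C$ depends only on $B$.*

*Proof.* Put $\Gamma(t)=\max_{0\le n\le N}|\gamma_n'(t)|$, so that $1\le\Gamma\le B^N$ on $[0,1]$. Let $L=\lceil\sqrt{N\log N}\,\rceil$ and fix $A\ge1$. Call an interval $J\subset[0,1]$ *$n$-tame* if
$$
|J|\le\frac{B^{-L}}{3A}\qquad\text{and}\qquad|\gamma_j'|\le3A\ \text{ on }D_J\ \text{ for all }j\le n .
$$
The interval $[0,1]$ is covered by at most $4AB^L$ intervals that are $0$-tame.

Let $J$ be $n$-tame. Since $\gamma_n$ is real at the centre of $J$, we have $|\operatorname{Im}\gamma_n|\le B^{-L}$ on $D_J$. On the strip $|\operatorname{Im}w|\le1$,
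$$
|\operatorname{Im}M(w)|\le|M(w)-M(\operatorname{Re}w)|\le B\,|\operatorname{Im}w|.
$$
By induction on $j\le L$, it follows that $|\operatorname{Im}\gamma_{n+j}|\le B^{j-L}$ and $|\gamma'_{n+j}|\le3AB^j$ on $D_J$.

Let $n'=\min(n+L,N)$. Apply Lemma 5 to $h=A^{-1}(\gamma_j')_{j\le n'}$, normed by the maximum over $j$, with $\Lambda=\log(3B^L)$. It shows that $J\cap\{\Gamma\le A\}$ is covered by at most $CL^3$ intervals that are $n'$-tame.

After $\lceil N/L\rceil$ steps, the set $\{\Gamma\le A\}$ is covered by at most $A\Theta$ intervals that are $N$-tame, where
$$
\Theta=4B^L(CL^3)^{\lceil N/L\rceil}\le\exp\big(C\sqrt{N\log N}\big).
$$
On an $N$-tame interval $J$, Cauchy's inequality gives $|\gamma_n''|\le6A/|J|$ for all $n\le N$. Hence
$$
\int_{\{\Gamma\le A\}}\max_{n\le N}|\gamma_n''|\,dt\le6A^2\Theta .
$$
The set $\{A/2<\Gamma\le A\}$ thus contributes at most $24\Theta$ to the integral in the statement. Summing over the $\mathcal O(N)$ relevant values $A=1,2,4,\dots$ proves the proposition. ∎

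## 3. Analytical results

### 3.1. Finite-time comparison with the FLI

**Theorem 7.** *For every map (2) satisfying (H), there are $C,c>0$ with the following property. For all $N\ge m$ and $s\ge0$, outside a set of probability at most $3\mathrm e^{-cs}$,*
$$
\log\Delta_N^*\ \ge\ 2\,\mathrm{FLI}_N-C\log N-s, \tag{9}
$$
$$
\log\Delta_N^*\ \le\ 2\,\mathrm{FLI}_N+C\sqrt{N\log N}+s, \tag{10}
$$
$$
\log\Delta_N^*\ \le\ 4\,\mathrm{FLI}_N+C\log N+s. \tag{11}
$$

Taking $s=(2/c)\log N$ gives the estimate announced in the introduction. Inequality (11) is the better upper bound when the FLI is small.

*Proof. Lower bound.* Take the pattern $n_a=a$ and the function $R$ of Proposition 3. Since $G_N\le B^mG_{N-m}$, inequality (6) gives
$$
G_N^2\,\min_{n\le N}|R(z_n)|\le N^C\Delta_N^* .
$$
By Lemma 4 and a union bound, the minimum is smaller than $\delta$ with probability at most $N^{C_1}\delta^c$, for some constant $C_1$. Choosing $\delta=N^{-C_1/c}\mathrm e^{-s}$ proves (9) outside a set of probability $\mathrm e^{-cs}$. We may assume $c\le1$.

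*Upper bounds.* With $w_n=z_{n+1}-z_n$, we have
$$
|\partial_i^2\ell_n|\le\frac{|\partial_iw_n|^2}{\ell_n}+|\partial_i^2w_n|.
$$
Therefore
$$
\Delta_N^*\le4d\,G_N^2\sum_{n<N}\frac1{\ell_n}+2N\,Y_N,\qquad Y_N=\sum_{i=1}^d\max_{n\le N}|\partial_i^2M^n|. \tag{12}
$$

We have $\ell_n\ge|y_{n+1}|$, and $y_{n+1}$ is uniformly distributed modulo $\mathbb Z^g$. So $\mathbb P(\ell_n<\delta)\le2\delta$. Taking $\delta=\mathrm e^{-s}/(2N)$ shows that $\sum_{n<N}1/\ell_n\le2N^2\mathrm e^s$ outside a set of probability $\mathrm e^{-s}$.

Apply Proposition 6 to the segments of $U$ parallel to each axis. By Fubini's theorem,
$$
\int_U Y_N\,G_N^{-2}\,dz\le\exp\big(C\sqrt{N\log N}\big).
$$
By Markov's inequality, $Y_N\le G_N^2\exp(C\sqrt{N\log N}+s)$ outside a further set of probability $\mathrm e^{-s}$. Substitution in (12) proves (10).

Finally, the chain rule gives
$$
\partial_i^2M^n=\sum_{j<n}DM^n\,(DM^{j+1})^{-1}\,D^2M(z_j)\big(DM^je_i,DM^je_i\big).
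$$
A symplectic matrix and its inverse have the same norm, so $Y_N\le dBN\,G_N^4$. Substitution in (12) proves (11). ∎

The FLI is usually computed from a single unit vector $v_0$. If $v_0$ is drawn uniformly from the sphere, then $|DM^nv_0|<\mathrm e^{-s}\|DM^n\|$ with probability at most $C\mathrm e^{-s}$. Applying this at the time that realises $G_N$ shows that Theorem 7 also holds for that version of the FLI, with different constants.

### 3.2. Growth rate of the indicator

**Theorem 8.** *For almost every $z\in U$:*

1. *$\log\Delta_N^*=2\,\mathrm{FLI}_N+\mathcal O(\sqrt{N\log N})$, and hence $N^{-1}\log\Delta_N^*\to2\lambda(z)$.*
2. *The instantaneous indicator satisfies $N^{-1}\log\Delta_N\to2\lambda(z)$ along a set of times of density one.*

*Proof.* Take $s=(2/c)\log N$ in Theorem 7. By the Borel–Cantelli lemma, almost every $z$ satisfies (9)–(11) for all large $N$. This proves the first statement, and it gives $\limsup N^{-1}\log\Delta_N\le2\lambda$.

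For each pattern, Lemma 4 and the Borel–Cantelli lemma give a constant $C$ such that, almost surely, $|R(z_n)|\ge n^{-C}$ for all large $n$. There are countably many patterns. By (6), almost every $z$ therefore satisfies, for all patterns simultaneously,
$$
\liminf_{n\to\infty}\frac1n\log\max_{0\le a\le m}\Delta_{n+n_a}\ge2\lambda. \tag{13}
$$

Fix such a $z$ and $\varepsilon>0$. Let $\mathcal B=\{N:\log\Delta_N<(2\lambda-\varepsilon)N\}$. By (13), $\mathcal B$ contains only finitely many translates of any given pattern.

For each integer $r$, only finitely many patterns have $n_m<r$. So every sufficiently late block of $r$ consecutive integers contains at most $m$ elements of $\mathcal B$. The upper density of $\mathcal B$ is thus at most $m/r$ for every $r$, and hence zero. A diagonal argument over $\varepsilon=1,\frac12,\frac13,\dots$ gives the second statement. ∎

### 3.3. Thresholds and probability of agreement

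**Corollary 9.** *Consider the classification procedure of Section 2.1.*

1. *Take $\alpha=T=2\beta$. Let $P_A(\beta)$ be the probability that the label agrees with the rule “chaotic if and only if $\mathrm{FLI}_N>\beta$”. For every $\theta>0$ and $N\ge m$,*
$$
\frac1{\theta N}\int_0^{\theta N}\big(1-P_A(\beta)\big)\,d\beta\le\frac C\theta\sqrt{\frac{\log N}{N}} .
$$
2. *Let $\alpha_N\le T_N$ satisfy $\alpha_N/\log N\to\infty$ and $T_N/N\to0$. Almost every orbit with $\lambda>0$ is labelled chaotic for all large $N$. Almost every orbit with polynomially bounded $G_N$ is labelled regular for all large $N$.*
3. *There is a sequence $\alpha_N=T_N=o(N)$ such that almost every orbit is eventually labelled chaotic if $\lambda>0$ and regular if $\lambda=0$. In particular, the probability of correct classification tends to one.*

*Proof.* (1) By (4), the two labels differ exactly when $\beta$ lies between $\frac12\log\Delta_N^*$ and $\mathrm{FLI}_N$, up to endpoints. Hence
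$$
\int_{\mathbb R}\big(1-P_A(\beta)\big)\,d\beta=\int_U\big|\tfrac12\log\Delta_N^*-\mathrm{FLI}_N\big|\,dz .
$$
Integrating the tail bound of Theorem 7 over $s$ bounds the right side by $C\sqrt{N\log N}$.

(2) If $\lambda>0$, Theorem 8 gives $\log\Delta_N^*>T_N$ for large $N$. If $G_N$ is polynomially bounded, the almost sure form of (11) gives $\log\Delta_N^*\le\mathcal O(\log N)$, which is eventually below $\alpha_N$. Both conclusions follow from (4).

(3) By Theorem 8, we can choose $N_1<N_2<\cdots$ such that
$$
\mathbb P\big(\lambda=0\ \text{ and }\ \log\Delta_N^*>N/j\ \text{ for some }N\ge N_j\big)\le2^{-j}.
$$
Set $\alpha_N=T_N=N/j$ for $N_j\le N<N_{j+1}$. The Borel–Cantelli lemma handles the orbits with $\lambda=0$, and Theorem 8 handles those with $\lambda>0$. Dominated convergence gives the last assertion. ∎

The thresholds in the second statement require no histogram. For example, $\alpha_N=T_N=\sqrt N$ works for every map in the class. The regular orbits covered include those on Lagrangian KAM tori, where $G_N=\mathcal O(N)$.

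## 4. Applications

### 4.1. The standard map

The standard map corresponds to $g=1$ and $V(x)=-\frac{k}{4\pi^2}\cos2\pi x$. Hypothesis (H) holds for every $k\neq0$, and $m=7$. Our results therefore cover all regimes, including the mixed phase space near $k=1$, where Căliman et al. (2024) found finite differences least reliable.

Recent preprints establish positive metric entropy for all large $k$ (OpenAI, 2026; see also Slijepčević, 2026). For those parameters the set $\{\lambda>0\}$ has positive area. Our proofs do not use this fact.

The results also separate the DA indicator from its finite difference approximation. Since $\ell_n\le C(1+n)$, second differences of $\mathrm{LD}_N$ with step $h\le1$ satisfy
$$
\Delta_N^{\mathrm{FD}}\le CN^2h^{-2}.
$$
On a fixed mesh this quantity cannot grow exponentially. It can satisfy (9) with $s=\mathcal O(\log N)$ only if $h\le N^C/G_N$, which is exponentially small on chaotic orbits. Finite differences may still classify orbits with other thresholds, but on a fixed mesh they do not obey the law of Theorem 7.

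### 4.2. Coupled standard maps

The four-dimensional model of Căliman et al. (2024) has the form (2) with
$$
V=-\frac1{4\pi^2}\big(k_1\cos2\pi x_1+k_2\cos2\pi x_2+k_3\cos2\pi(x_1+x_2)\big).
$$
Here $x_1,x_2$ denote the two angles, and $(k_1,k_2,k_3)$ are their parameters $(a,b,c)$. We read their second equation as $x_2'=x_2+y_2'$, as the decoupling at $k_3=0$ requires.

Hypothesis (H) holds whenever at least two of the three coefficients are nonzero. This includes every parameter value that they studied. It also holds for any number of standard maps with nonzero individual kicks and arbitrary cosine couplings between pairs. The constants depend on the system, but the factor 2 and the orders of the error terms do not depend on the dimension.

## 5. Conclusions

We have given a rigorous basis for chaos detection with $\|\Delta\mathrm{LD}\|$ in kicked symplectic maps. Our findings are as follows.

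1. At finite time, the logarithm of the running maximum of the indicator equals twice the FLI outside a small set. The error is $\mathcal O(\log N)$ from below and $\mathcal O(\sqrt{N\log N})$ from above.
2. Almost everywhere, the running maximum grows at the exact rate $2\lambda$. The instantaneous indicator has the same rate along a set of times of density one.
3. The classification procedure of Căliman et al. (2024) is asymptotically exact for suitable thresholds. Explicit thresholds, independent of the map, separate exponential from polynomial growth of the tangent map.

The results have the following limits.

- We have not evaluated the constants, so we do not certify a particular percentage at $N=10^3$. The sequence in Corollary 9(3) is not explicit either.
- The statements concern exact derivatives along exact orbits, without rounding errors.
- Initial conditions are sampled by volume. A prescribed section of zero volume, such as the plane used in their four-dimensional experiments, is not covered.

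Whether the error in (10) can be reduced to $\mathcal O(\log N)$, and whether the exceptional times in Theorem 8 can be removed, remain open.

## Appendix A. Classical results used in the proofs

**Ax's theorem** (Ax, 1971, Theorem 3, specialised to analytic functions). Let $\varphi_1,\dots,\varphi_r$ be complex-valued analytic functions on a connected open subset of $\mathbb R^d$ that are $\mathbb Q$-linearly independent modulo constants. Then
$$
\operatorname{trdeg}_{\mathbb C}\mathbb C(\varphi_1,\dots,\varphi_r,\mathrm e^{\varphi_1},\dots,\mathrm e^{\varphi_r})\ge r+\operatorname{rank}(\partial_i\varphi_j),
$$
where the rank is the generic rank.

**Cartan's estimate** (Levin, 1964, Chapter I, Theorem 11). Let $w$ be holomorphic on $|t|\le2\mathrm er$, with $|w(0)|=1$ and $|w|\le K$. For $0<\eta<3\mathrm e/2$, the inequality
$$
\log|w(t)|\ge-\Big(2+\log\frac{3\mathrm e}{2\eta}\Big)\log K
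$$
holds on $|t|\le r$ outside discs whose radii sum to at most $4\eta r$. In particular, for $K\ge\mathrm e$, the set $\{t\in[0,r]:|w(t)|<\delta\}$ has length at most $Cr\,\delta^{1/\log K}$.
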